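\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calA}{\mathscr A}
\newcommand{\calC}{\mathscr C}
\newcommand{\calF}{\mathscr F}
\newcommand{\calH}{\mathscr H}
\newcommand{\calM}{\mathscr M}
\newcommand{\calO}{\mathscr O}
\newcommand{\calU}{\mathscr U}
\newcommand{\bfP}{\mathbf P}
\newcommand{\R}{\mathbf R}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Int}{Int}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\title{Submersive descent for non-archimedean analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

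\begin{abstract}
Conrad and Temkin proved that twenty properties of morphisms of Berkovich spaces descend along Tate-flat covers and ground field extensions. We determine all base changes along which these properties descend simultaneously: they are the schematically dominant topological quotient maps. In particular, the cover need not be flat. We also remove the separatedness hypothesis from the descent of strict analyticity, and show that smoothness is not $G$-local on the base.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Motivation}
Let $k$ be a complete non-archimedean field, possibly trivially valued. Conrad and Temkin \cite{CT} consider the following properties of a morphism of $k$-analytic spaces, whose numbering we keep:
\begin{center}
\begin{tabular}{rl@{\qquad}rl}
(i)&surjective&(xi)&separated\\
(ii)&zero-dimensional fibers&(xii)&proper\\
(iii)&unramified&(xiii)&finite\\
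(iv)&monomorphism&(xiv)&closed immersion\\
(v)&$G$-surjective&(xv)&flat\\
(vi)&locally separated&(xvi)&quasi-smooth\\
(vii)&boundaryless&(xvii)&quasi-\'etale\\
(viii)&quasi-finite&(xviii)&\'etale\\
(ix)&topologically separated&(xix)&open immersion\\
(x)&topologically proper&(xx)&isomorphism.
\end{tabular}
\end{center}
Their main result \cite[Theorem~1.2]{CT} says that all of them descend along ground field extensions and along Tate-flat (that is, flat and $G$-surjective) morphisms. They also show that (i)--(xiv) descend along properly surjective morphisms, those for which every quasi-compact domain of the target is the image of a quasi-compact domain.

These conditions are sufficient, and it is natural to ask for the necessary and sufficient one. For instance, \cite{CT} does not decide whether flatness or \'etaleness over a reduced space can be tested after normalizing it or blowing it up. The aim of this paper is to give the exact condition. We also settle two points left open in \cite{CT}, concerning strictness and smoothness.

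\subsection*{Main results}
We treat covers and ground field extensions together. Let $K/k$ be an analytic extension, $Y$ a $k$-analytic space and $Y'$ a $K$-analytic space. By a {\em base change morphism} $f\colon Y'\to Y$ we mean a $K$-analytic morphism $Y'\to Y_K$ followed by the projection to $Y$. For a $k$-analytic morphism $g\colon X\to Y$ set $X'=X_K\times_{Y_K}Y'$, with projections $g'\colon X'\to Y'$ and $f'\colon X'\to X$. A property {\em descends along $f$} if it holds for $g$ whenever it holds for $g'$.

Call $f$ {\em submersive} if it is surjective and the topology of $Y$ is the quotient topology. Call $f$ {\em schematically dominant} if $\calO(V)\to\calO(f^{-1}(V))$ is injective for every affinoid domain $V\subseteq Y$.

\begin{theorem}\label{main}
Let $f\colon Y'\to Y$ be any base change morphism.

(1) Properties (i)--(xiv) all descend along $f$ if and only if $f$ is submersive.

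(2) Properties (i)--(xx) all descend along $f$ if and only if $f$ is submersive and schematically dominant.
\end{theorem}

There is no goodness, strictness, separatedness or countability assumption. Tate-flat covers and ground field extensions satisfy the condition in (2). So does every submersive morphism to a reduced space, for example its normalization, a blow-up with nowhere dense center, or any properly surjective morphism.

Part (2) rests on an exact criterion for the descent of flatness alone. Here $f$ need not even be surjective.

\begin{theorem}\label{mainflat}
For a base change morphism $f\colon Y'\to Y$ the following are equivalent.

(1) For every $g\colon X\to Y$, a coherent $\calO_{X_G}$-module is $Y$-flat whenever its pullback to $X'$ is $Y'$-flat.

(2) Flatness of morphisms descends along $f$.

(3) If $V\subseteq Y$ is an affinoid domain and $J\subseteq\calO(V)$ is an ideal such that $J$ and $J^2$ generate the same ideal sheaf on $f^{-1}(V)$, then $J=J^2$.
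\end{theorem}

Our last result concerns $H$-strict spaces, that is, spaces definable with radii in a subgroup $H\subseteq\R^\times_{>0}$. It is proved in \cite[10.1, 10.2, 11.4]{CT} for locally separated spaces. The corresponding problem without separatedness is raised after \cite[Theorem~8.1]{CT}.

\begin{theorem}\label{mainstrict}
Let $Y$ be a $k$-analytic space and let $H\ne1$ be a subgroup of $\R^\times_{>0}$ containing $|k^\times|$.

(1) If $|K^\times|\subseteq H$, then $Y$ is $H$-strict if and only if $Y_K$ is.

(2) If $Y'\to Y$ is a $k$-analytic morphism with $H$-strict source and $\Int(Y'/Y)$ maps onto $Y$, then $Y$ is $H$-strict.
\end{theorem}

We do not treat the case $H=1$, which occurs only over trivially valued fields. Example~\ref{strataex} shows that the numerical criterion for $H$-strictness asked about in \cite[Remark~7.5]{CT} fails. Example~\ref{smoothex} confirms the expectation of \cite[Remark~4.1]{CT} that smoothness cannot be added to the list.

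\subsection*{Methods and outline of the paper}
In \S\ref{subsec} we prove Theorem~\ref{main}(1). We use Poineau's theorem \cite{Poi} that analytic spaces are Fr\'echet--Urysohn to characterize submersive morphisms by lifting of sequences. An approximation lemma then shows that they are $G$-surjective. Once this and the descent of (x) are known, the remaining properties among (i)--(xiv) are handled by the methods of \cite[\S\S2--3]{CT}.

In \S\ref{flatsec} we prove Theorems~\ref{mainflat} and \ref{main}(2). The main point is that a division algorithm encodes flatness along a fiber in an ideal on the base. This ideal is defined only on an affinoid domain containing the given point, which need not be a neighborhood. That is enough for flatness in the sense of Ducros.

In \S\ref{strictsec} we prove Theorem~\ref{mainstrict}. A convexity argument shows that certain maps between spaces of graded valuations have connected fibers, and this replaces separatedness.

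\subsection*{A comparison with earlier work}
For schemes, descent of flatness along non-flat maps goes back to Ferrand and to Raynaud and Gruson \cite{RG}, and descent along submersions to Grothendieck; see \cite{Rydh}. The construction of a flattening ideal by division is due to Hironaka in complex geometry \cite{Hir}, and Gr\"obner bases over Tate algebras are studied in \cite{CVV}. Non-archimedean flattening is the subject of \cite{Sch}, \cite{DucFl} and \cite{FF}; we use no flattening theorem. Daylies \cite{Day} proves descent of morphisms and of certain spaces along flat covers of Berkovich spaces, and recovers some results of \cite{CT}.

\subsection*{Terminology and notation}
Analytic spaces are those of \cite{Ber93}, so they are locally Hausdorff but need not be Hausdorff. We follow the terminology of \cite{CT} and the numbering of its arXiv version. A topologically proper map is a closed map with quasi-compact fibers. The map from $X'$ to the fiber product of the sets $X$ and $Y'$ over $Y$ is surjective, its fibers being the non-empty spaces $\calM(\calH(x)\widehat\otimes_{\calH(y)}\calH(y'))$.

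For an $\R^\times_{>0}$-graded field $E$ over the graded reduction $\wt k$, let $E^\times$ be its group of non-zero homogeneous elements. Let $\bfP_{E/\wt k}$ be the spectral space of graded valuation rings of $E$ containing $\wt k$. Its basic open set $\bfP_{E/\wt k}\{a_1,\dots,a_n\}$ consists of the rings containing all $a_i$. The reduction of a germ $(Y,y)$ is a quasi-compact and quasi-separated space $\wt Y_y$ with a local homeomorphism to $\bfP_y=\bfP_{\wt{\calH(y)}/\wt k}$. We use the following facts.

(R1) Germs of analytic domains in $(Y,y)$ correspond bijectively to non-empty quasi-compact open subsets of $\wt Y_y$. A germ is good if and only if its reduction is a basic open set \cite[4.5, 5.1]{Tem}.

(R2) The morphism $g$ is separated near $x$ (resp. boundaryless at $x$) if and only if $\wt X_x\to\wt Y_y\times_{\bfP_y}\bfP_x$ is injective (resp. bijective), where $y=g(x)$ \cite[4.8(iii), 5.2]{Tem}.

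(R3) Reduction is compatible with fiber products and ground field extensions \cite[4.6, 5.3]{Tem}. Thus, if $x'\in X'$ has images $x,y',y$, the fiber of $\wt{X'}_{x'}$ over $w'\in\bfP_{x'}$ is the fiber product of the fibers of $\wt X_x$ and $\wt{Y'}_{y'}$ over that of $\wt Y_y$, all taken at the restrictions of $w'$.

(R4) The set $|Y_G|$ of points of the $G$-topology, that is, of prime filters of analytic domains, is $\coprod_{y\in Y}\wt Y_y$ \cite[Theorem~9.10]{CT}. By (R3) this identification is functorial for base change morphisms. We call $f$ {\em $G$-surjective} if $|Y'_G|\to|Y_G|$ is onto.

\section{Submersive descent}\label{subsec}

\subsection*{Sequences and topological properness}
Let $F\subseteq Y$ be locally closed, and choose an open set $O$ containing $F$ as a closed subset. Glue $Y$ and a copy of $O$ along $O\setminus F$. The resulting $Y$-space $Y[F]$ does not depend on $O$, and its base change along $f$ is $Y'[f^{-1}(F)]$.

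\begin{lemma}\label{double}
The morphism $Y[F]\to Y$ is topologically proper if and only if $F$ is closed.
\end{lemma}
\begin{proof}
The second copy of $F$ is closed in $Y[F]$ and has image $F$, which gives necessity. If $F$ is closed take $O=Y$. Then $Y[F]$ is the union of two copies of $Y$, so the map is closed and has finite fibers.
\end{proof}

We will use that in any analytic space a point in the closure of a subset is the limit of a sequence from that subset \cite[\S5]{Poi}.

\begin{theorem}\label{subcrit}
For a base change morphism $f\colon Y'\to Y$ the following are equivalent.

(1) $f$ is submersive.

(2) For every affinoid domain $V\subseteq Y$ and every sequence $(y_n)$ in $V$, there is an affinoid domain $W\subseteq f^{-1}(V)$ with $y_n\in f(W)$ for infinitely many $n$.

(3) Topological properness descends along $f$.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Since $V$ is locally closed, $f^{-1}(V)\to V$ is a quotient map. Suppose that $(y_n)$ violates (2). By surjectivity no value is repeated infinitely often, so the set $D$ of its terms is infinite. Each point of $f^{-1}(V)$ has a neighborhood that is a finite union of affinoid domains, and the image of this neighborhood meets $D$ in a finite set. Hence every subset of $D$ has closed preimage in $f^{-1}(V)$, and so is closed in $V$. This contradicts the compactness of $V$.

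(2)$\Rightarrow$(1). Constant sequences show that $f$ is onto. Let $C\subseteq Y$ have closed preimage. It suffices to show that $C\cap V$ is closed in each affinoid domain $V$. A point $y\in V$ of its closure is the limit of a sequence $y_n\in C\cap V$. With $W$ as in (2), the set $f(W\cap f^{-1}(C))$ is a compact subset of $C\cap V$ containing a subsequence. So it contains $y$.

(1)$\Rightarrow$(3). Let $g'$ be topologically proper. Each fiber of $g$ is a continuous image of a fiber of $g'$, so it is quasi-compact. If $C\subseteq X$ is closed, then $f^{-1}(g(C))=g'(f'^{-1}(C))$ is closed, and so $g(C)$ is closed.

(3)$\Rightarrow$(1). If $y\notin f(Y')$, glue infinitely many copies of $Y$ along $Y\setminus\{y\}$. The resulting morphism to $Y$ has an infinite discrete fiber, although its base change is an isomorphism. Hence $f$ is onto.

Suppose now that $f^{-1}(C)$ is closed and $y\in\overline C\setminus C$. Choose a Hausdorff open neighborhood $O$ of $y$ and a sequence $y_n\in C\cap O$ converging to $y$. Let $D$ be the closure of $\{y_n\}_n$ in $Y$, so that $D\cap O=\{y_n\}_n\cup\{y\}$. The set $F=D\setminus\{y\}$ is locally closed and not closed. It agrees with $D\cap C$ on $O$ and with $D$ on $Y\setminus\{y\}$. These two open sets cover $Y$, so $f^{-1}(F)$ is closed. By Lemma~\ref{double}, the morphism $Y[F]\to Y$ contradicts (3).
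\end{proof}

\begin{corollary}\label{subbc}
If $f$ is submersive, then so is $f'\colon X'\to X$ for every $g\colon X\to Y$.
\end{corollary}
\begin{proof}
Let $(x_n)$ be a sequence in an affinoid domain $U\subseteq X$. Passing to a subsequence and shrinking $U$, we may assume that $g(U)$ lies in an affinoid domain $V$. If $W$ satisfies condition (2) for $(g(x_n))$, then $U_K\times_{V_K}W$ satisfies it for $(x_n)$.
\end{proof}

\begin{remark}
Condition (2) clearly holds for $Y_K\to Y$ and for properly surjective morphisms. The latter include Tate-flat covers by \cite[Theorem~4.4]{CT}.
\end{remark}

\subsection*{$G$-surjectivity}
To lift points of the $G$-topology we approximate them by ordinary points.

\begin{lemma}\label{approx}
Let $V=\calM(\calA)$ be $k$-affinoid and $v\in|V_G|$. There is a sequence $(y_n)$ in $V$ such that, for each compact analytic domain $T\subseteq V$ and all $n$ large in terms of $T$, we have $y_n\in T$ if and only if $T\in v$.
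\end{lemma}
\begin{proof}
Step 1. {\it Reduction to inequalities.} Since $v$ is prime, the sets $T\setminus T'$, with $T\in v$ and $T'\notin v$ compact domains, have the finite intersection property. Fix an ultrafilter $\calU$ on $V$ containing them. ``Almost everywhere'' will mean ``on a member of $\calU$''. A compact domain belongs to $v$ if and only if it belongs to $\calU$.

By the Gerritzen--Grauert theorem \cite{TemGG}, a compact domain is a finite union of rational domains $\{|a_i|\le r_i|b|,\ 1\le i\le s\}$, where $b,a_1,\dots,a_s$ have no common zero. Small perturbations of these functions do not change the domain. So they can be taken in a fixed dense finitely generated $k$-subalgebra $\calA_0\subseteq\calA$.

By transfinite amalgamation, choose an analytic extension $L/k$ with $k$-embeddings $\calH(y)\hookrightarrow L$ for all $y\in V$. Enlarge $L$ so that $|L^\times|=\R^\times_{>0}$ and $L$ is maximally complete, and let $\kappa$ be its ordinary residue field. Elements of $\calA_0$ become functions $V\to L$. Their $L$-span $E$ is the union of an increasing sequence of finite-dimensional spaces $E_m$. It suffices to find $(y_n)$ such that, for all $a,b\in E$, the inequality $|a|\le|b|$ eventually holds at $y_n$ if it holds almost everywhere, and eventually fails otherwise.

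Step 2. {\it Separated bases.} Let $N_m\subseteq E_m$ consist of the functions vanishing almost everywhere. Then $E_m/N_m$ embeds in the ultrapower of $L$ along $\calU$, which is a valued extension of $L$ with values in the ultrapower of $\R^\times_{>0}$. By \cite[Proposition~12.1]{HHM}, a finite-dimensional subspace of any valued extension of a maximally complete non-trivially valued field has a separated basis. That is, there are $e_1,\dots,e_d\in E_m$ giving a basis of $E_m/N_m$ such that, for each $(c_i)\in L^d$,
\[
\Bigl|\sum_i c_ie_i\Bigr|=\max_i|c_ie_i|\quad\text{almost everywhere.}
\]
Put $i$ and $j$ in the same {\em block} if $|e_i|/|e_j|$ is almost everywhere constant, and rescale the $e_i$ so that these constants equal $1$. Let $S_m\in\calU$ be the set of points at which all elements of $N_m$ vanish, no $e_i$ vanishes, and $|e_i|=|e_j|$ for $i,j$ in the same block.

For a block $I$ fix $i_0\in I$, and for $y\in S_m$ let $\theta_I(y)\in\kappa^I$ be the vector of residues of the ratios $e_i(y)/e_{i_0}(y)$. By the displayed equality, $\theta_I$ avoids any given proper subspace of $\kappa^I$ almost everywhere.

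For $i,j$ in different blocks and $\rho>0$, one of $|e_i|>\rho|e_j|$ and $|e_j|>\rho^{-1}|e_i|$ holds almost everywhere. Every subset of $\R$ has a countable cofinal subset. Hence all inequalities of this form that hold almost everywhere, for all $m$, follow from a countable list of them.

Step 3. {\it The sequence.} Choose $y_n\in S_1\cap\dots\cap S_n$ inductively so that it satisfies the first $n$ inequalities of the list and the following condition. For $m\le n$ and each block $I$ of $E_m$, the vector $\theta_I(y_n)$ lies in no proper subspace spanned by some of the vectors $\theta_I(y_l)$ with $m\le l<n$. These are finitely many conditions, each valid almost everywhere, so $y_n$ exists.

The vectors $\theta_I(y_n)$, $n\ge m$, that lie in a given hyperplane are linearly independent. So the hyperplane contains $\theta_I(y_n)$ for only finitely many $n$. For fixed $c_i\in L$ we therefore have $|\sum_{i\in I}c_ie_i(y_n)|=\max_{i\in I}|c_ie_i(y_n)|$ for large $n$. Moreover, any two terms $|ce_i|$ and $|c'e_j|$ eventually compare at $y_n$ as they do almost everywhere, and the comparison is strict if they are non-zero and come from different blocks. Thus for each $a\in E_m$ there is a term $ce_i$, possibly zero, such that $|a|=|ce_i|$ both almost everywhere and at $y_n$ for large $n$. This gives the property required in Step 1.
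\end{proof}

\begin{theorem}\label{Gsur}
A submersive base change morphism is $G$-surjective.
\end{theorem}
\begin{proof}
A point $v\in|Y_G|$ lies in $|V_G|$ for some affinoid domain $V$. Take $(y_n)$ as in Lemma~\ref{approx}. By Theorem~\ref{subcrit}, after passing to a subsequence we have $y_n=f(w_n)$ with all $w_n$ in an affinoid domain $W\subseteq f^{-1}(V)$. Fix a non-principal ultrafilter on the set of indices. The compact domains of $W$ that contain $w_n$ for almost all $n$ generate a prime filter $w\in|W_G|$, because $G$-coverings of compact domains have finite affinoid refinements. For a compact domain $T\subseteq V$, the domain $W\cap f^{-1}(T)$ belongs to $w$ if and only if $T\in v$. So $w$ maps to $v$.
\end{proof}

\subsection*{The first fourteen properties}
\begin{proof}[Proof of Theorem~\ref{main}(1)]
Necessity follows from Theorem~\ref{subcrit}. Assume that $f$ is submersive. Then (x) descends by the same theorem.

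The fiber of $g'$ over $y'$ is a ground field extension of the fiber of $g$ over $f(y')$. Since $f$ is onto and differentials commute with base change, (i), (ii) and (iii) descend.

The diagonal of $g'$ is the base change of that of $g$ along $X'\times_{Y'}X'\to X\times_YX$, which is submersive by Corollary~\ref{subbc}. A morphism is a monomorphism if and only if it is unramified with surjective diagonal, and it is topologically separated if and only if its diagonal is topologically proper; see the proofs of \cite[3.4, 3.13]{CT}. So (iv) and (ix) descend.

If $g'$ is $G$-surjective, then by Theorem~\ref{Gsur} so is $f\circ g'=g\circ f'$, and hence so is $g$. This is (v).

For (vi) and (vii), take $x\in X$ with image $y$, and $w\in\bfP_x$ and $\eta\in\wt Y_y$ with the same image in $\bfP_y$. Let $N(w,\eta)$ be the set of points of $\wt X_x$ lying over both. By Theorem~\ref{Gsur} we can lift $\eta$ to some $\eta'\in\wt{Y'}_{y'}$. Let $u'\in\bfP_{y'}$ be its image. As shown in the proof of \cite[Lemma~2.4]{CT}, the valuations $w$ and $u'$ have a common extension to the graded residue field of some homogeneous prime of $\wt{\calH(x)}\otimes_{\wt{\calH(y)}}\wt{\calH(y')}$. By \cite[Theorem~2.7]{CT}, every such prime is the reduction of a point of $\calM(\calH(x)\widehat\otimes_{\calH(y)}\calH(y'))$. We obtain $x'\in X'$ over $(x,y')$ and a graded valuation ring $w'$ of $\wt{\calH(x')}$ extending $w$ and $u'$. It contains $\wt K$ because $u'$ does. By (R3), $N(w',\eta')$ is in bijection with $N(w,\eta)$. If $g'$ is locally separated (resp. boundaryless), this set has at most (resp. exactly) one element by (R2). Applying (R2) to $g$ finishes these two cases.

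Finally, by \cite[\S\S2--3]{CT} the remaining properties are conjunctions:
\begin{gather*}
\text{(viii)}=\text{(ii)}+\text{(vii)},\qquad
\text{(xi)}=\text{(vi)}+\text{(ix)},\qquad
\text{(xii)}=\text{(vii)}+\text{(ix)}+\text{(x)},\\
\text{(xiii)}=\text{(viii)}+\text{(xii)},\qquad
\text{(xiv)}=\text{(iv)}+\text{(xiii)}.\qedhere
\end{gather*}
\end{proof}

\section{Descent of flatness}\label{flatsec}

\subsection*{Flatness over an affinoid base}
We use the notion of flatness from \cite[\S4.1]{Duc}. For good spaces it means flatness of stalks after every good base change, ground field extensions included. In general, flatness at $x$ can be tested on any good domains $U\ni x$ and $V\supseteq g(U)$. They need not be neighborhoods.

Let $\calA$ be $k$-affinoid. An {\em affinoid $\calA$-algebra} will mean an affinoid algebra $\calC$ over some analytic extension of $k$, with a bounded $k$-homomorphism $\calA\to\calC$. For a finite module $M$ over $\calA\{r^{-1}T\}$, where $T=(T_1,\dots,T_n)$, set $M_\calC=M\otimes_{\calA\{r^{-1}T\}}\calC\{r^{-1}T\}$. Over an affinoid algebra, submodules of finite modules are closed and linear maps between finite modules are admissible \cite[\S2.1]{Ber90}.

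\begin{lemma}\label{flatlem}
Let $U$ be a closed subspace of $\calM(\calA\{r^{-1}T\})$, let $\calF$ be a coherent sheaf on $U$, and set $M=\calF(U)$. Then $\calF$ is flat over $\calM(\calA)$ if and only if $M_\calC$ is $\calC$-flat for every affinoid $\calA$-algebra $\calC$.
\end{lemma}
\begin{proof}
For any affinoid algebra $\calC$ the map $\calM(\calC)\to\Spec(\calC)$ is flat and surjective \cite[\S2.1]{Ber93}. Applied to the source and target of a base change of $U\to\calM(\calA)$, this gives the direct implication. Conversely, a local ring of a good space over $\calM(\calA)$ is the filtered colimit of the algebras $\calC$ of the affinoid neighborhoods of the point. If all $M_\calC$ are flat, a stalk of the pullback of $\calF$ above this point is flat over each such $\calC$. So it is flat over the colimit.
\end{proof}

\subsection*{Division}
\begin{theorem}\label{division}
Let $M$ be a finite $\calA\{r^{-1}T\}$-module and $y\in\calM(\calA)$. There are an affinoid domain $V\ni y$ and an ideal $J\subseteq\calA_V$ vanishing at $y$ such that, for every affinoid $\calA_V$-algebra $\calC$:

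(1) if $J\calC=0$, then $M_\calC$ is $\calC$-flat;

(2) if $M_\calC$ is $\calC$-flat, then $J\calC=J^2\calC$.
\end{theorem}
\begin{proof}
Write $M=P/R$ with $P$ free over $\calA\{r^{-1}T\}$ on $e_1,\dots,e_m$. A {\em monomial} is an element $\mu=T^\nu e_j$, and its weight is $|\mu|=r^\nu$. Thus $P$ consists of the series $p=\sum a_\mu\mu$ with $a_\mu\in\calA$ and $\|a_\mu\||\mu|\to0$, and $\|p\|=\max\|a_\mu\||\mu|$. Well-order the monomials lexicographically by $(\nu,j)$. Multiplication by $T^\nu$ preserves this order. Let $R_\calC\subseteq P_\calC$ be the submodule generated by $R$, so that $M_\calC=P_\calC/R_\calC$.

Step 1. {\it Leading monomials.} If $p(y)=\sum a_\mu(y)\mu$ is non-zero, the {\em leading monomial} of $p$ is the greatest of the finitely many $\mu$ maximizing $|a_\mu(y)||\mu|$. Let $\Lambda$ be the set of leading monomials of the elements $p\in R$ with $p(y)\ne0$.

This set does not change when $\calA$ is replaced by $\calA_V$ for an affinoid domain $V\ni y$. Indeed, if $q\in R_{\calA_V}$, then $q(y)$ is a finite sum $\sum h_lq_l(y)$ with $q_l\in R$ and $h_l\in\calH(y)\{r^{-1}T\}$. Approximate the $h_l$ by polynomials over the fraction field of the image of $\calA$ in $\calH(y)$. A close enough approximation preserves the leading monomial, and clearing denominators gives an element of $R$. We may therefore shrink $\calM(\calA)$ in this way, and we will do so twice.

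The set $\Lambda$ is stable under multiplication by the $T_i$. By Dickson's lemma there are $p_1,\dots,p_s\in R$, with leading monomials $\mu_1,\dots,\mu_s$, such that $\Lambda$ consists of the monomials $T^\nu\mu_i$. After passing to a Laurent domain containing $y$, the coefficient of $\mu_i$ in $p_i$ is invertible. So we may assume that
\[
p_i=\mu_i+\sum_{\mu\ne\mu_i}a_{i\mu}\mu.
\]

Step 2. {\it The domain $V$.} Only finitely many pairs $(i,\mu)$ with $\mu\ne\mu_i$ satisfy $\|a_{i\mu}\||\mu|>|\mu_i|/2$. Call them exceptional. Choose $\varepsilon\in[1/2,1)$ such that $|a_{i\mu}(y)||\mu|\le\varepsilon|\mu_i|$ for all exceptional pairs with $\mu>\mu_i$. For an exceptional pair put
\[
\rho_{i\mu}=|\mu_i|/|\mu|\ \text{ if }\mu<\mu_i,\qquad
\rho_{i\mu}=\varepsilon|\mu_i|/|\mu|\ \text{ if }\mu>\mu_i.
\]
The inequalities $|a_{i\mu}|\le\rho_{i\mu}$ define a Weierstrass domain $V\ni y$. Give
\[
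\calA_V=\calA\{\rho_{i\mu}^{-1}S_{i\mu}\}/(S_{i\mu}-a_{i\mu})
\]
the quotient norm. Then $\calA\to\calA_V$ is contractive, and $\|a_{i\mu}\|\le\rho_{i\mu}$ in $\calA_V$ for exceptional pairs. Replace $\calA$ by $\calA_V$. Now
\[
p_i=\mu_i+p_i'+p_i'',\qquad\|p_i'\|\le|\mu_i|,\qquad\|p_i''\|\le\varepsilon|\mu_i|,
\]
where $p_i'$ is a finite $\calA$-linear combination of monomials smaller than $\mu_i$.

Step 3. {\it The remainder.} For each $\mu\in\Lambda$ fix an expression $\mu=T^\nu\mu_i$. Define a bounded $\calA$-linear operator $\Phi$ on $P$ by $\Phi(\mu)=T^\nu p_i$ for $\mu\in\Lambda$ and $\Phi(\mu)=\mu$ for $\mu\notin\Lambda$. By Step 2, $\Phi=1+N+B$, where $\|N\|\le1$, $\|B\|\le\varepsilon$, and $N$ takes each monomial to a finite combination of smaller ones. Induction along the well-ordering shows that every monomial is killed by a power of $N$. Since $\|N^j\|\le1$, it follows that $N^jp\to0$ for all $p\in P$. So $\sum_j(-N)^j$ converges pointwise to an inverse of $1+N$ of norm at most $1$. As $\varepsilon<1$, the operator $\Phi$ has a bounded inverse too.

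Let $F\subseteq P$ consist of the series involving no monomial of $\Lambda$. Let $\pi\colon P\to F$ be $\Phi^{-1}$ followed by the coordinate projection. The operator $\Phi$ fixes $F$ pointwise and takes series supported on $\Lambda$ into $\sum_i\calA\{r^{-1}T\}p_i$. Hence $\pi$ is a bounded $\calA$-linear projection onto $F$, and $(1-\pi)P\subseteq R$.

Tensoring with $\calC$ and completing gives a bounded projection $\pi_\calC$ of $P_\calC$ onto the module $F_\calC$ of series with no monomial in $\Lambda$. It satisfies $(1-\pi_\calC)P_\calC\subseteq R_\calC$. Therefore
\[
M_\calC=F_\calC/Q_\calC,\qquad\text{where }Q_\calC=R_\calC\cap F_\calC=\pi_\calC(R_\calC).
\]

Step 4. {\it The ideal $J$.} Let $J$ be generated by all coefficients of all elements of $Q=Q_\calA$. If $q\in Q$ had $q(y)\ne0$, its leading monomial would lie both in $\Lambda$ and outside it. So $J$ vanishes at $y$. The $\calC$-span of $R$ is dense in $R_\calC$, so the $\calC$-span of $Q$ is dense in $Q_\calC$. Since ideals of $\calC$ are closed, the coefficients of the elements of $Q_\calC$ generate $I=J\calC$.

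If $I=0$ then $M_\calC=F_\calC$, and this module is flat by the equational criterion. Indeed, let $\sum_jc_ju_j=0$ be a finite relation with $c_j\in\calC$ and $u_j\in F_\calC$. For each monomial, the corresponding coefficients of the $u_j$ form a syzygy of $(c_j)$. By admissibility, these syzygies can be expressed in a fixed finite set of generating syzygies with a uniformly bounded loss of norm. Hence $(u_j)$ is a combination of the generating syzygies with coefficients in $F_\calC$. This proves (1).

Admissibility of a surjection $\calC^t\to I$ shows in the same way that a series in $F_\calC$ with coefficients in $I$ belongs to $IF_\calC$. So $Q_\calC\subseteq IF_\calC$. If $F_\calC/Q_\calC$ is flat, then
\[
Q_\calC=Q_\calC\cap IF_\calC=IQ_\calC.
\]
Taking coefficients gives $I\subseteq I^2$, which proves (2).
\end{proof}

\subsection*{The descent criteria}
Recall that a finitely generated ideal equal to its square is generated by an idempotent.

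\begin{proof}[Proof of Theorem~\ref{mainflat}]
Clearly (1) implies (2).

Assume (2), and let $V$ and $J$ be as in (3). Consider $g\colon\calM(\calO(V)/J)\to Y$. Its base change is the embedding of an open and closed subspace of the domain $f^{-1}(V)$, so it is flat. Hence $g$ is flat, and $\calO(V)/J$ is a flat $\calO(V)$-module by Lemma~\ref{flatlem}. This forces $J=J^2$.

Assume (3), and let $\calF$ be a coherent sheaf on $X$ with $Y'$-flat pullback. Given $x\in X$, choose affinoid domains $U\ni x$ and $\calM(\calA)\supseteq g(U)$. Embed $U$ as a closed subspace of a polydisc over $\calA$. Apply Theorem~\ref{division} to $M=\calF(U)$ and $y=g(x)$, obtaining $V$ and $J$. For every affinoid domain $\calM(\calC)\subseteq f^{-1}(V)$ the module $M_\calC$ is flat by Lemma~\ref{flatlem}, so $J\calC=J^2\calC$. By (3), $J=J^2$. Since $J$ vanishes at $y$, it restricts to the zero ideal on the connected component $V_0$ of $y$ in $V$. By Theorem~\ref{division}(1) and Lemma~\ref{flatlem}, the restriction of $\calF$ to $U\cap g^{-1}(V_0)$ is $V_0$-flat. Thus $\calF$ is $Y$-flat at $x$.
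\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
Suppose that all twenty properties descend. Then $f$ is submersive by part (1). Let $V$ be an affinoid domain and let $a\in\calO(V)$ have zero pullback. It vanishes at every point of $V$, so it is nilpotent. Theorem~\ref{mainflat} gives $(a)=(a^2)$, and hence $a=0$.

Conversely, let $f$ be submersive and schematically dominant. Take $V$ and $J$ as in Theorem~\ref{mainflat}(3), and let $Z\subseteq V$ be the zero locus of $J$. On each affinoid domain of $f^{-1}(V)$ the pullback of $J$ is generated by an idempotent. So $f^{-1}(Z)$ is open in $f^{-1}(V)$, and $J$ pulls back to zero on it. Since $f^{-1}(V)\to V$ is a quotient map, $Z$ is open as well as closed. It is therefore an affinoid domain, and schematic dominance gives $J\calO(Z)=0$. On the complement $J$ generates the unit ideal. Hence $J=J^2$, and flatness descends.

Quasi-smoothness is flatness together with geometric regularity of the fibers \cite[5.3.4]{Duc}. The latter descends because $f$ is onto, so (xvi) descends. To finish, use part (1) and the following identities from \cite[\S4]{CT}:
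\begin{gather*}
\text{(xvii)}=\text{(ii)}+\text{(xvi)},\qquad
\text{(xviii)}=\text{(viii)}+\text{(xvii)},\\
\text{(xix)}=\text{(iv)}+\text{(xviii)},\qquad
\text{(xx)}=\text{(i)}+\text{(xix)}.\qedhere
\end{gather*}
\end{proof}

\subsection*{Smoothness}
A morphism to $Y$ is smooth if, locally on the source, it is \'etale over some $\mathbf A^n_Y$. For good $Y$ this is equivalent to being quasi-smooth and boundaryless \cite[\S5.4]{Duc}. Over a good base, smoothness therefore descends along the morphisms of Theorem~\ref{main}(2). Goodness cannot be dropped.

\begin{example}\label{smoothex}
Let $c\in k$ with $0<|c|<1$. Let $D=\calM(k\{t\})$, let $\eta$ be its Gauss point, and let $C=\{|t|=1\}$. Glue two copies $D_1,D_2$ of $D$ along $C$ to obtain a compact space $Y$. Let $X\to Y$ be the total space of the line bundle that is trivial on each $D_i$ and has transition function
\[
u=1+\sum_{n\ge1}c^nt^{-n^2}\in\calO(C)^\times.
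\]
It becomes smooth on the Tate-flat cover $D_1\amalg D_2$, so it is quasi-smooth and boundaryless.

Suppose that it is smooth at the origin over $\eta$. Then $\Omega_{X/Y}$ is free on an open neighborhood of this point, and restriction to the zero section trivializes the line bundle near $\eta$. So there are an open neighborhood $O$ of $\eta$ in $D$ and a function on $O$ agreeing with $u$ on $O\cap C$. Since $C\setminus\{\eta\}$ is open in $D$, the function $u$ extends to the open set $O\cup C$. By compactness this set contains an annulus $\{s\le|t|\le1\}$ with $s<1$. But the Laurent series of $u$ diverges on $|t|=s$. Thus $X\to Y$ is not smooth.
\end{example}

We do not know whether smoothness over a non-good base descends through ground field extensions.

\section{Descent of $H$-strictness}\label{strictsec}

In this section $H\ne1$ is a subgroup of $\R^\times_{>0}$ containing $|K^\times|$.

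\subsection*{Spaces of preorders}
For an abelian group $\Gamma$, let $\Ord(\Gamma)$ be the set of submonoids $C$ with $C\cup C^{-1}=\Gamma$. The complement of such a $C$ is closed under multiplication. For $S,T\subseteq\Gamma$ put
\[
Z(S,T)=\{C\in\Ord(\Gamma):\ S\subseteq C,\ T\cap C=\emptyset\}.
\]
The sets $Z(S,\emptyset)$ with $S$ finite form a basis of a topology. The finer {\em patch topology}, induced from $\{0,1\}^\Gamma$, is compact, and each $Z(S,T)$ is patch closed.

\begin{lemma}\label{convex}
Every non-empty set $Z(S,T)$ is connected.
\end{lemma}
\begin{proof}
A homomorphism $\ell\colon\Gamma\to\R$ gives a point $C_\ell=\{\ell\ge0\}$. If $S$ and $T$ are finite and there is some $C\in Z(S,T)$, then $Z(S,T)$ contains some $C_\ell$. Otherwise Farkas' lemma over $\mathbf Q$ gives a relation $\prod_{s\in S}s^{m_s}=\prod_{t\in T}t^{n_t}$ with non-negative integer exponents and some $n_t>0$. This is impossible, since the left side lies in $C$ and the right side does not.

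Suppose that $Z=Z(S,T)$ is disconnected. Since it is quasi-compact, there are finite unions $U_1,U_2$ of basic open sets whose traces partition $Z$ into two non-empty parts. By patch compactness they also partition $Z(S_0,T_0)$ for some finite $S_0\subseteq S$ and $T_0\subseteq T$. By the first paragraph there are points $C_{\ell_i}\in U_i\cap Z(S_0,T_0)$ for $i=1,2$. For every $\ell$ on the segment $[\ell_1,\ell_2]$ we have $C_\ell\in Z(S_0,T_0)$. The conditions $C_\ell\in U_i$ then partition this segment into two non-empty closed sets, which is absurd.
\end{proof}

\begin{lemma}\label{extend}
Let $\Gamma\subseteq\Gamma'$ be abelian groups, $C\in\Ord(\Gamma)$, and $D\subseteq\Gamma'$ a submonoid with $D\cap\Gamma\subseteq C$. Then $DC\cap\Gamma=C$, and some $C'\in\Ord(\Gamma')$ satisfies $C'\supseteq D$ and $C'\cap\Gamma=C$.
\end{lemma}
\begin{proof}
If $d\in D$, $c\in C$ and $dc\in\Gamma$, then $d\in D\cap\Gamma\subseteq C$. This proves the first claim. Let $C'\supseteq DC$ be maximal among submonoids with $C'\cap\Gamma=C$. If $\gamma,\gamma^{-1}\notin C'$, there are $c_1,c_2\in C'$ and $m,n\ge1$ such that $a=c_1\gamma^m$ and $b=c_2\gamma^{-n}$ lie in $\Gamma\setminus C$. Then $a^nb^m=c_1^nc_2^m$ lies both in $\Gamma\setminus C$ and in $C'$, a contradiction.
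\end{proof}

\subsection*{Birational spaces}
For a graded field $E$ put $E_H=\bigoplus_{h\in H}E_h$. An {\em $H$-chart} of $\wt Y_y$ is an open subset mapped homeomorphically onto some $\bfP_y\{a_1,\dots,a_n\}$, where the $a_i$ are homogeneous with degrees in $H$. The next result is the one that replaces separatedness.

\begin{theorem}\label{chart}
Let $f\colon Y'\to Y$ be a base change morphism, $y=f(y')$, and $\phi\colon\wt{Y'}_{y'}\to\wt Y_y$ the induced map. If $\xi'$ lies in an $H$-chart, then so does $\phi(\xi')$.
\end{theorem}
\begin{proof}
Set $E=\wt{\calH(y)}$ and $E'=\wt{\calH(y')}$, and let $p\colon\wt Y_y\to\bfP_y$ be the structure map. Identify a graded valuation ring with its monoid of non-zero homogeneous elements. Then $\bfP_y$ and $\bfP_{y'}$ are subspaces of $\Ord(E^\times)$ and $\Ord(E'^\times)$. View the given chart as a subset of $\bfP_{y'}$, and put
\[
D'=\xi'\cap(E'_H)^\times,\qquad D=D'\cap E^\times,
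\]
\[
\Psi'=Z(D',\emptyset)\subseteq\Ord(E'^\times),\qquad
\Psi=Z(D,\emptyset)\subseteq\Ord(E^\times).
\]
Every $C'\in\Psi'$ comes from a graded valuation ring. Indeed, if $a,b\in C'$ have the same degree, then after interchanging them $a/b\in D'$, and so $a+b=b(1+a/b)\in C'\cup\{0\}$. Also, $D'$ contains $\wt K^\times$ and the elements defining the chart. Hence $\Psi'$ is a subset of the chart, and it contains $\xi'$. Similarly $\Psi\subseteq\bfP_y$. Let $\Sigma=\phi(\Psi')$.

Step 1. {\it The map $p\colon\Sigma\to\Psi$ is bijective.} The fiber of $\Psi'\to\Psi$ over $C$ is $Z(D'\cup C,E^\times\setminus C)$. It is non-empty by Lemma~\ref{extend} and connected by Lemma~\ref{convex}. The continuous map $\phi$ sends it into the discrete space $p^{-1}(C)$, and hence to a single point.

Step 2. {\it The set $\Sigma$ is stable under generization.} Let $\zeta=\phi(C')$ with $C'\in\Psi'$, and let $\zeta_1$ be a generization of $\zeta$. Then $C_1=p(\zeta_1)$ contains $C'\cap E^\times$. By Lemma~\ref{extend}, $C'C_1\in\Psi'$ is a generization of $C'$ lying over $C_1$. So $\phi(C'C_1)$ and $\zeta_1$ are generizations of $\zeta$ with the same image under $p$. They coincide because $p$ is injective near $\zeta$.

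Step 3. {\it Spreading out.} The set $\Sigma$ is quasi-compact because $\Psi'$ is. By Step 2 it is the intersection of its quasi-compact open neighborhoods in the spectral space $\wt Y_y$. Cover $\wt Y_y$ by finitely many quasi-compact open sets $U_j$ on which $p$ is injective. The set
\[
\{(\alpha,\beta):p(\alpha)=p(\beta),\ \alpha\ne\beta\}
=\{(\alpha,\beta):p(\alpha)=p(\beta)\}\setminus\bigcup_j(U_j\times U_j)
\]
is closed in the constructible topology of $\wt Y_y\times\wt Y_y$, and it misses $\Sigma\times\Sigma$ by Step 1. By compactness it misses $U\times U$ for some quasi-compact open $U\supseteq\Sigma$. Thus $p$ embeds $U$ as an open subset of $\bfP_y$ containing $\Psi=\bigcap_{a\in D}\bfP_y\{a\}$. By compactness again, $p(U)$ contains $\bfP_y\{a_1,\dots,a_n\}$ for some $a_i\in D$. The preimage of this set in $U$ is an $H$-chart containing $\phi(\xi')$.
\end{proof}

\begin{example}\label{strataex}
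In \cite[Remark~7.5]{CT} it is asked whether a birational space $X\to\bfP_{E/\wt k}$ must be $H$-strict when, for each $n$, the locus of points with $n$ preimages comes from a constructible subset of $\bfP_{E_H/\wt k}$. The answer is negative.

Take $r\notin\sqrt H$, and let $E$ be the graded fraction field of $\wt k[s,t]$, where $s$ has degree $1$ and $t$ has degree $r$. Put $\bfP=\bfP_{E/\wt k}$, $U=\bfP\{s^{-1}\}$ and $V=U\cup\bfP\{t\}$. Glue two copies of $\bfP$ along $V$, and attach a further copy of $V$ along $U$. In the resulting space $X$ there is one point over each point of $U$, and there are two over every other point. So the hypothesis holds.

However, $E^\times=E_H^\times\times t^{\mathbf Z}$, so the $s$-adic valuation of $E_H$ has one extension whose ring contains $t$ and another whose ring does not. Hence $V$ is not $H$-strict. It is the intersection of two $H$-strict open subspaces of $X$, so $X$ is not $H$-strict by \cite[2.7]{Tem}.
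\end{example}

\subsection*{Analytic spaces}
Call a space {\em $G$-locally $H$-strict} if it has a $G$-covering by $H$-strict affinoid domains. A space is $H$-strict if and only if it is $G$-locally $H$-strict and so is the intersection of any two of its $H$-strict affinoid domains \cite[Theorem~9.5]{CT}. In particular, a $G$-locally $H$-strict domain in an $H$-strict space is $H$-strict.

By \cite[Lemma~9.1]{CT} and its proof, a point of a separated space has an $H$-strict affinoid neighborhood if and only if the reduction of its germ is an $H$-chart. Together with (R1), this shows that $Y$ is $G$-locally $H$-strict if and only if every $\wt Y_y$ is covered by $H$-charts.

\begin{theorem}\label{strict}
Let $f\colon Y'\to Y$ be a $G$-surjective base change morphism.

(1) If $Y'$ is $G$-locally $H$-strict, then so is $Y$.

(2) Let $Y'$ be $H$-strict. Then $Y$ is $H$-strict if and only if $f^{-1}(U)$ is $H$-strict for every $H$-strict affinoid domain $U\subseteq Y$.
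\end{theorem}
\begin{proof}
Part (1) follows from (R4), Theorem~\ref{chart} and the criterion above.

In (2), necessity holds because every morphism of $H$-strict spaces, here $Y'\to Y_K$, pulls back $H$-strict domains to $H$-strict domains \cite[Theorem~9.7]{CT}. For the converse, $Y$ is $G$-locally $H$-strict by (1). Let $U,V\subseteq Y$ be $H$-strict affinoid domains. The domain $f^{-1}(U)\cap f^{-1}(V)$ is $G$-covered by pairwise intersections of $H$-strict affinoid domains of $Y'$, so it is $G$-locally $H$-strict. It maps $G$-surjectively to $U\cap V$, which is therefore $G$-locally $H$-strict by (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainstrict}]
In (1) only descent needs an argument. The projection $Y_K\to Y$ is $G$-surjective by Theorem~\ref{Gsur}. The preimage of an $H$-strict affinoid domain $U$ is $U_K$, which is $H$-strict. So Theorem~\ref{strict}(2) applies.

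In (2), replace $Y'$ by its $H$-strict open subspace $\Int(Y'/Y)$. By (R2) and the surjectivity of $\bfP_{y'}\to\bfP_y$, the morphism $f\colon Y'\to Y$ is now $G$-surjective. If $U\subseteq Y$ is an $H$-strict affinoid domain, then $f^{-1}(U)\to U$ is boundaryless. By (R2) the reduction of each germ of $f^{-1}(U)$ is the pullback of an $H$-chart, hence an $H$-chart. Thus $f^{-1}(U)$ is $H$-strict, and Theorem~\ref{strict}(2) applies again.
\end{proof}

\end{document}
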